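\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Absolute separability at the boundary of the absolutely PPT states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an open problem whether every absolutely PPT state on $\C^m\otimes\C^n$ is absolutely separable when $m,n\ge3$. We prove that, in all dimensions, the two properties coincide on a Hilbert--Schmidt ball strictly larger than the Gurvits--Barnum ball. As a consequence the two sets share an open piece of their boundary, and this piece meets the hyperplane of each of Hildebrand's inequalities. We also prove that an absolutely PPT state with singular partial transpose is separable, and we settle the problem for an explicit family of spectra with a curved boundary. The proofs prescribe the zeros of a nonnegative Hermitian biquadratic form and use the linear conditions that these zeros impose. The general problem remains open.\\

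{\bf Math. subj. class.:} 15A42, 15B48, 47L07, 52A20, 81P40
\end{abstract}

\section{Introduction}

\textbf{Notation}\hspace{3mm}
Fix $2\le m\le n$ and put $N=mn$, $p=\binom m2$, $q=\binom{m+1}2$. We write $e_i$ and $f_k$ for orthonormal bases of $\C^m$ and $\C^n$, and set $e_{ik}=e_i\otimes f_k$ and $E_{ik}=e_{ik}e_{ik}^*$. Inner products are linear in the second argument, and $\Gamma$ is the partial transpose on the second factor. A \emph{state} is a nonzero positive semidefinite operator on $\C^m\otimes\C^n$; its trace is normalized only where we say so. Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_N$.

An operator is \emph{separable} if it is a sum of operators $zz^*$ with product vectors $z=a\otimes b$. A state $\rho$ is \emph{PPT} if $\rho^\Gamma\succeq0$. It is \emph{absolutely separable}, respectively \emph{absolutely PPT}, if $U\rho U^*$ is separable, respectively PPT, for every unitary $U$ on $\C^m\otimes\C^n$. Both properties depend only on the spectrum, and the first implies the second.

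A Hermitian operator $W$ is \emph{block positive} if the biquadratic form
$$W(a,b)=\ip{a\otimes b}{W(a\otimes b)}$$
is nonnegative. By duality, $\rho$ is separable if and only if $\Tr\rho W\ge0$ for all block positive $W$. It is an interior point of the separable cone if and only if the inequality is strict for all such $W\neq0$.

For a vector $\psi$ put $W_\psi=(\psi\psi^*)^\Gamma$. If $\psi=\sum_{i\le r}x_ie_{ii}$ with all $x_i>0$, then $W_\psi$ has the eigenvalue $x_i^2$ on $e_{ii}$ and the eigenvalues $\pm x_ix_j$ on $e_{ij}\pm e_{ji}$ for $i<j\le r$. It vanishes on the remaining $e_{ik}$. A state $\rho$ is absolutely PPT if and only if
\begin{equation}\label{eq:hild}
\Tr (U\rho U^*W_\psi)\ge0\quad\text{for all $U$ and $\psi$.}
\end{equation}
Minimizing over $U$ for each $\psi$ gives Hildebrand's inequalities on the spectrum \cite{Hil}. The choices $x=(1,\dots,1)$ and $x=(1,t)$ yield
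\begin{align}
\lambda_1+\dots+\lambda_p&\le\lambda_{N-q+1}+\dots+\lambda_N,\label{eq:flat}\\
\lambda_1&\le\lambda_{N-1}+2\sqrt{\lambda_{N-2}\lambda_N}.\label{eq:two}
\end{align}
By \eqref{eq:two}, a singular absolutely PPT state is a multiple of $I-\phi\phi^*$ for a unit vector $\phi$.\\

\noindent\textbf{Background}\hspace{3mm}
Absolutely separable states were introduced by Ku\'s and \.Zyczkowski \cite{KZ}, and Knill \cite{Kni} asked for a description of their spectra. Johnston \cite{Joh} proved that for $m=2$ they are exactly the absolutely PPT states. Arunachalam, Johnston and Russo \cite{AJR} asked whether this holds in general and showed that several standard entanglement tests cannot separate the two sets. The question is open in every dimension with $m\ge3$. Regular, Dutka and Johnston \cite{RDJ} recently proved that absolutely PPT states have Schmidt number at most two. Patra and Hiesmayr \cite{PH} proved their separability within two Bell-diagonal families, for $m=n=3$ and $m=n=4$.

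Several conditions are known to imply absolute separability. One is the Gurvits--Barnum condition $\Tr\rho^2\le1/(N-1)$ for trace one states \cite{GB}. Another is the condition $\lambda_1\le\frac{m+1}{m-1}\lambda_N$ of Kondra et al.\ \cite{Kon}. Tran \cite{Tran} proved absolute separability on the inner polytope of Ahiable, Kothakonda and Winter \cite{AKW}. These conditions are tight on special families of spectra. We are not aware of a published result that identifies an open piece of the boundary of the absolutely separable spectra when $m\ge3$.\\

\noindent\textbf{Contributions}\hspace{3mm}
Our main result, Theorem~\ref{thm:ball}, provides $\varepsilon=\varepsilon(m,n)>0$ such that every absolutely PPT state of trace one with $\Tr\rho^2\le1/(N-1)+\varepsilon$ is absolutely separable. The Gurvits--Barnum sphere touches the hyperplane of each of Hildebrand's inequalities, so the larger ball contains an open piece of the common boundary. Corollary~\ref{cor:open} shows that such open pieces accumulate at \emph{every} absolutely separable boundary point of the absolutely PPT set.

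Theorem~\ref{thm:sing} has no restriction on the spectrum. It says that an absolutely PPT state with singular partial transpose is separable. For $n<2m$, and so for two qutrits, it follows that an entangled absolutely PPT state would have to be PPT with a uniform margin (Corollary~\ref{cor:gap}). Theorem~\ref{thm:family} answers the question by an explicit quadratic inequality when $\lambda_2=\dots=\lambda_p$ and the least eigenvalue has multiplicity at least $q$.

We do not settle the problem for all spectra in any dimension with $m\ge3$. The constants in Theorem~\ref{thm:ball} and Corollary~\ref{cor:gap} come from compactness and are not explicit.

\section{A normal form for states with a prescribed kernel}
\label{sec:normal}

We first collect two estimates. The inequality in (a) is known \cite{GB,SWZ}, and its equality case is close to Marciniak's description of positive maps that do not increase rank one \cite{Mar}. Part (b) follows the argument of \cite{Kon}. We write $W_-$ for the negative part of $W$, and $W=\sum e_ie_j^*\otimes W_{ij}$.

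\begin{prop}\label{prop:est}
Let $W$ be block positive.
\begin{enumerate}
\item[(a)] $\|W\|_2\le\Tr W$. Equality forces $W=\phi\phi^*$ or $W=W_\psi$ for some $\phi$ or $\psi$.
\item[(b)] If $x_i=(\Tr W_{ii})^{1/2}$, then $\Tr W_-\le\sum_{i<j}x_ix_j\le\frac{m-1}2\Tr W$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $s_2$ be the second elementary symmetric function of the eigenvalues of a Hermitian form. Split the flip of two copies of $\C^m\otimes\C^n$ according to the symmetric and antisymmetric subspaces of each factor. This gives
$$(\Tr W)^2-\Tr W^2=m(m+1)\,\mathbb E_a\,s_2\big(W(a,\cdot)\big)+n(n+1)\,\mathbb E_b\,s_2\big(W(\cdot,b)\big),$$
where $a$ and $b$ are uniformly distributed unit vectors. Both terms are nonnegative.

If both vanish, all the forms $W(a,\cdot)$ and $W(\cdot,b)$ have rank at most one. Assume $W\ne0$ and choose $b_0$ with $W(a,b_0)=|\ell(a)|^2$ for a linear form $\ell\neq0$. Then
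$$W(a,b)\,|\ell(a)|^2=|g|^2,\qquad g=\ip{a\otimes b_0}{W(a\otimes b)}.$$
In the polynomial ring in $a,\bar a,b,\bar b$, either $\ell$ or $\bar\ell$ divides $g$. Hence $W(a,b)=|k|^2$ with $k$ bilinear in $(\bar a,b)$ or in $(a,b)$.

(b) Let $U$ be a unitary on $\C^n$ with orthonormal eigenvectors $b_l$. Then
$$|\Tr UW_{ij}|\le\sum_l|\ip{b_l}{W_{ij}b_l}|\le\sum_l\sqrt{W(e_i,b_l)W(e_j,b_l)}\le x_ix_j .$$
So $\|W_{ij}\|_1\le x_ix_j$. The diagonal blocks are positive semidefinite, and therefore $\Tr W_-\le\sum_{i<j}\|W_{ij}\|_1$.
\end{proof}

Since $\Tr\rho W\ge\lambda_N\Tr W-(\lambda_1-\lambda_N)\Tr W_-$, part (b) recovers the criterion of \cite{Kon}:
\begin{equation}\label{eq:ratio}
\lambda_1\le\tfrac{m+1}{m-1}\lambda_N\ \Longrightarrow\ \rho\text{ is separable.}
\end{equation}
If the inequality is strict, $\rho$ is an interior point of the separable cone. Here $m$ may be the dimension of either factor.

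Now fix $\psi=\sum_{i\le r}x_ie_{ii}$ with $r\ge2$ and all $x_i>0$, and let $\Delta=\{(i,i):i\le r\}$. Let $\mathcal H_\psi$ be the real vector space of Hermitian operators that annihilate $\psi$. Let $\mathcal S_\psi\subset\mathcal H_\psi$ be the cone generated by the $zz^*$ with $z$ a product vector orthogonal to $\psi$. Such $z$ are the zeros of the nonnegative form $|\ip{\psi}{a\otimes b}|^2$. For $i<j\le r$ put
$$v_{ij}=\sqrt{x_j/x_i}\,e_{ii}-\sqrt{x_i/x_j}\,e_{jj},\qquad B_{ij}=v_{ij}v_{ij}^*+E_{ij}+E_{ji}.$$
Then $B_{ij}\in\mathcal S_\psi$. Indeed, with $s^4=x_j/x_i$, it is the average of $zz^*$ over the vectors
$$z=(se_i+\omega s^{-1}e_j)\otimes(sf_i-\bar\omega s^{-1}f_j),\qquad\omega^4=1 .$$
We say that $\sigma$ is in \emph{normal form} with respect to $\psi$ if
\begin{equation}\label{eq:normal}
\sigma=\sum_{i<j\le r}c_{ij}B_{ij}+\kappa\sum_{(i,k)\notin\Delta}E_{ik}+S,
\end{equation}
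where all $c_{ij}\ge0$, all $c_{1j}>0$, $\kappa>0$ and $S\in\mathcal S_\psi$.

\begin{prop}\label{prop:local}
Let $\sigma$ be in normal form with respect to $\psi$. If $\sigma'$ is Hermitian, $\sigma'\psi'=0$, and $(\sigma',\psi')$ is close enough to $(\sigma,\psi)$, then $\sigma'$ is separable. In particular, every positive semidefinite operator close enough to $\sigma$ is separable.
\end{prop}

\begin{proof}
The bilinear form $\ip{\psi}{a\otimes b}$ has rank at least two, so it is an irreducible polynomial. The smooth locus $V$ of its zero set is therefore a connected complex manifold, and it is dense in the zero set.

\emph{Step 1. For each nonempty open $O\subset V$, the operators $zz^*$ with $z=a\otimes b$ and $(a,b)\in O$ span $\mathcal H_\psi$.}
Suppose that $G\in\mathcal H_\psi$ is orthogonal to all of them. The function $\ip{z'}{Gz}$ on $V\times V$ is antiholomorphic in the first point and holomorphic in the second. It vanishes on the diagonal over $O$, so it vanishes identically. A bilinear form that vanishes on $V$ is a multiple of $\ip{\psi}{a\otimes b}$. Thus $Gz'\in\C\psi$, and $Gz'=0$ because the range of $G$ is orthogonal to $\psi$. Applying the same fact to the rows of $G$ gives $G=w\psi^*$ for some $w$. Since $G\psi=0$, we get $G=0$.

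\emph{Step 2. The operator $\sigma$ is an interior point of $\mathcal S_\psi$ in $\mathcal H_\psi$.}
Put $y_i=a_ib_i$ for $i\le r$. Let $O\subset V$ be the open set where $\re(y_i\bar y_j)>0$ for $2\le i<j\le r$. It is nonempty, as we can take $y_2=\dots=y_r=1$.

For $z$ coming from $O$, let $\sigma_z$ be the average of $zz^*$ and $\bar z\bar z^*$ under conjugation by all $D\otimes D'$. Here $D,D'$ are diagonal, their entries are fourth roots of unity, and $D_{ii}D'_{ii}=1$ for $i\le r$. These unitaries fix $\psi$, so $\sigma_z$ is a positive multiple of $zz^*$ plus an element of $\mathcal S_\psi$. Explicitly,
$$\sigma_z=\sum_{(i,k)\notin\Delta}|a_ib_k|^2E_{ik}+\sum_{i,j\le r}Y_{ij}\,e_{ii}e_{jj}^*,\qquad Y_{ij}=\re(y_i\bar y_j).$$
Since $Yx=0$, the last sum equals $-\sum_{i<j}Y_{ij}v_{ij}v_{ij}^*$. So in $\sigma-t\sigma_z$ the coefficient $c_{ij}$ is replaced by $c_{ij}+tY_{ij}$, and the coefficients of the $E_{ik}$ change by $O(t)$. For small $t>0$ all these coefficients are nonnegative. Hence $\sigma-t'zz^*\in\mathcal S_\psi$ for some $t'>0$. Averaging this over a finite spanning family from Step 1 proves the claim.

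\emph{Step 3. Moving the zeros.}
The cone generated by the points of $V$ is dense in $\mathcal S_\psi$, so it has the same interior. Thus $\sigma=\sum_kp_kz_kz_k^*$, a finite sum in which all $p_k>0$, all $z_k$ come from $V$, and the $z_kz_k^*$ span $\mathcal H_\psi$.

By smoothness, there are product vectors $z_k(\psi')\perp\psi'$ that depend continuously on $\psi'$ near $\psi$ and satisfy $z_k(\psi)=z_k$. The corresponding rank one operators span $\mathcal H_{\psi'}$, which has the same dimension as $\mathcal H_\psi$. The difference $\sigma'-\sum p_kz_k(\psi')z_k(\psi')^*$ is a small element of $\mathcal H_{\psi'}$, so it is a combination of these operators with small coefficients. Therefore $\sigma'$ is separable.

Finally, Step 2 shows that $\ker\sigma=\C\psi$. If $\sigma'\succeq0$ is close to $\sigma$, its least eigenvalue $\gamma\ge0$ is small and has an eigenvector close to $\psi$. Then $\sigma'-\gamma I$ is separable, and so is $\sigma'$.
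\end{proof}

\begin{rmk}\label{rmk:proj}
If $\psi$ is an entangled unit vector, then $I-\psi\psi^*$ is in normal form in the Schmidt bases of $\psi$. The coefficients are $c_{ij}=x_ix_j\le\frac12$ and $\kappa=\frac12$.
\end{rmk}

\section{Absolutely PPT states with singular partial transpose}

If $\rho$ is absolutely PPT and $\rho^\Gamma\psi=0$, then the nonnegative function \eqref{eq:hild} vanishes at $(I,\psi)$. Its derivatives vanish there too, and we will see that this puts $\rho^\Gamma$ into normal form.

One family needs separate mention. For $n>m$, inequality \eqref{eq:flat} gives
\begin{equation}\label{eq:middle}
\lambda_{p+1}\le\tfrac{m+1}{m-1}\lambda_{N-q},
\end{equation}
and equality forces $\lambda_1=\lambda_{p+1}$. We call $\rho$ \emph{exceptional} if $n\ge2m$ and equality holds in \eqref{eq:middle}.

\begin{thm}\label{thm:sing}
Let $\rho$ be absolutely PPT and let $\rho^\Gamma$ be singular. Then $\rho$ is separable. If $\rho$ is also invertible and not exceptional, then every PPT state close enough to $\rho$ is separable.
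\end{thm}

\begin{proof}
If $\rho$ is singular, it is a multiple of $I-\phi\phi^*$. This is separable by Proposition~\ref{prop:est}(a). So assume $\rho\succ0$. Choose bases in which a kernel vector of $\rho^\Gamma$ is $\psi=\sum_{i\le r}x_ie_{ii}$ with $x_1\ge\dots\ge x_r>0$. Then $r\ge2$, because $\rho$ is positive on product vectors.

The function $U\mapsto\Tr(U\rho U^*W_\psi)$ has a minimum at $I$. Hence $\rho$ commutes with $W_\psi$. Moreover, the two operators are oppositely ordered: on joint eigenvectors, a strictly larger eigenvalue of $W_\psi$ goes with a weakly smaller eigenvalue of $\rho$.

If $U$ commutes with $W_\psi$, then $(U,\psi)$ is again a zero of \eqref{eq:hild}. Differentiating in $\psi$ gives
$$\Tr(U\rho U^*G_\xi)=0,\qquad G_\xi=(\psi\xi^*+\xi\psi^*)^\Gamma,$$
for every $\xi$. Let $U$ range over the unitaries of a single eigenspace $\mathcal E$ of $W_\psi$. If some $G_\xi$ has a non-scalar compression to $\mathcal E$, it follows that $\rho$ is scalar on $\mathcal E$. We apply this in two cases.
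\begin{itemize}
\item Let $\mathcal E$ belong to an eigenvalue $\mu\ne0$. Take $\xi=(A\otimes I)\psi$ with $A=\operatorname{diag}(\alpha_i)$ real. The compression of $G_\xi$ is $2\mu$ times that of $A\otimes I$. On the unit eigenvectors listed in the introduction, the latter has diagonal entries $\alpha_i$ and $(\alpha_i+\alpha_j)/2$. These are distinct for generic $\alpha$, so $\rho$ is scalar on $\mathcal E$.
\item Let $\mathcal E=\ker W_\psi$ and $r<m$. For $\xi=e_{r+1,r+1}$ the operator $G_\xi$ is nonzero, traceless and supported on $\mathcal E$. So $\rho$ is scalar on $\mathcal E$.
\end{itemize}

Let $\ell_i$ and $\ell_{ij}^\pm$ be the eigenvalues of $\rho$ on $e_{ii}$ and $e_{ij}\pm e_{ji}$. Let $\rho_0$ be the part of $\rho$ on $\ker W_\psi$, and put $c_{ij}=c_{ji}=(\ell_{ij}^--\ell_{ij}^+)/2$. The opposite ordering, together with the first case above, gives $c_{1j}\ge c_{ij}\ge0$ for $j\ge2$ and $i\neq j$. The equation $\rho^\Gamma\psi=0$ reads
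$$\ell_jx_j=\sum_{i\neq j}c_{ij}x_i.$$
Since $\ell_j>0$, we get $c_{1j}>0$ for all $j\ge2$. The same equation shows that
$$\rho^\Gamma=\sum_{i<j}c_{ij}B_{ij}+\sum_{i<j}\ell^+_{ij}(E_{ij}+E_{ji})+\rho_0^\Gamma .$$

If $r<m$, then $\rho_0$ is a positive multiple of the sum of the $E_{ik}$ with $\max(i,k)>r$. If $r=m=n$, there is no term $\rho_0$. In both cases $\rho^\Gamma$ is in normal form.

Let $r=m<n$. Then $\rho_0$ acts on $\C^m\otimes\operatorname{span}(f_{m+1},\dots,f_n)$, which is orthogonal to $\psi$, and its eigenvalues are $\lambda_{p+1},\dots,\lambda_{N-q}$. By \eqref{eq:middle} and \eqref{eq:ratio} it is separable, and hence so is $\rho$. If $\rho$ is not exceptional, $\rho_0$ is an interior point of the separable cone of this subsystem. For $n\ge2m$ this holds because \eqref{eq:middle} is strict. For $n<2m$ we apply \eqref{eq:ratio} to the factor of dimension $n-m<m$; the case $n-m=1$ is trivial. So $\rho^\Gamma$ is again in normal form.

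The last assertion now follows from Proposition~\ref{prop:local}.
\end{proof}

\section{Absolutely PPT states with a small eigenvalue}

It remains to look near the singular states $I-\phi\phi^*$. If $\phi$ is a product vector, the zero set of $|\ip{\phi}{a\otimes b}|^2$ is reducible and Proposition~\ref{prop:local} does not apply. We rescale the two factors so that a kernel vector of higher Schmidt rank appears in the limit.

\begin{thm}\label{thm:corner}
Let $\phi_0$ be a unit vector. Every absolutely PPT state close enough to $I-\phi_0\phi_0^*$ is separable.
\end{thm}

\begin{proof}
If $\phi_0$ is entangled, use Remark~\ref{rmk:proj} and Proposition~\ref{prop:local}. So let $\phi_0$ be a product vector, and suppose that a sequence of entangled absolutely PPT states $\rho$ tends to $I-\phi_0\phi_0^*$. We omit the index of the sequence and pass to subsequences freely.

\emph{Step 1. Rescaling.}
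Normalize $\lambda_{N-1}=1$ and put $\epsilon=\lambda_N$. Then $\epsilon>0$, since $\rho$ is entangled. By \eqref{eq:two},
$$\rho=I+X-(1-\epsilon)\phi\phi^*,\qquad \|\phi\|=1,\quad X\phi=0,\quad\|X\|=O(\sqrt\epsilon).$$
Split the space as $\C e_{11}\oplus\mathcal C\oplus\mathcal Q$. Here $\mathcal C$ is spanned by the $e_{1k}$ and $e_{j1}$, and $\mathcal Q$ by the $e_{jk}$, with $j,k\ge2$. After local unitaries, $\phi=\sqrt{1-\delta^2}\,e_{11}-\delta\zeta$ with a unit vector $\zeta\in\mathcal Q$ and $\delta\to0$. Put $\eta=\sqrt{\epsilon+\delta^2}$. From $X\phi=0$ we get
\begin{equation}\label{eq:entries}
\ip{e_{11}}{\rho e_{11}}=\eta^2(1+o(1)),\qquad\rho e_{11}=\delta\zeta+O(\eta^2),
\end{equation}
and the compression of $\rho$ to $e_{11}^\perp$ is $I+O(\eta)$.

Let $s$ be the $\mathcal Q$-component of $\rho^\Gamma e_{11}$. Its coordinates are the entries $\ip{e_{j1}}{\rho e_{1k}}$. Let $U$ be the rotation of $\operatorname{span}(e_{11},\zeta)$ that takes $\phi$ to $e_{11}$. It fixes $\mathcal C$, so $(U\rho U^*)^\Gamma$ compresses on $\C e_{11}\oplus\mathcal Q$ to
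$$\begin{pmatrix}\epsilon&s^*\\ s&I+o(1)\end{pmatrix}.$$
This matrix is positive semidefinite, and therefore $\|s\|^2\le\epsilon(1+o(1))$.

Let $D=\operatorname{diag}(\eta^{-1/2},1,\dots,1)$ on each factor and put $\sigma=(D\otimes D)\rho(D\otimes D)$. The state $\sigma$ is PPT and entangled. By \eqref{eq:entries},
$$\sigma=\eta^{-1}I_{\mathcal C}+R+o(1),\qquad R=\begin{pmatrix}1&0&t_1^*\\0&K&0\\t_1&0&I\end{pmatrix},$$
for a fixed Hermitian $K$. The operator $R^\Gamma$ has the same shape, with a vector $t_2$ in place of $t_1$. Here $t_1=\lim\delta\zeta/\eta$ and $t_2=\lim s/\eta$, so
\begin{equation}\label{eq:tt}
\|t_1\|^2+\|t_2\|^2\le1 .
\end{equation}

\emph{Step 2. One of $t_1,t_2$ is a unit vector and the other is zero.}
Each $\sigma$ has negative pairing with some block positive operator of trace one. These operators are bounded by Proposition~\ref{prop:est}(a); let $W$ be their limit. Their traces on $\mathcal C$ are nonnegative and $\eta^{-1}\to\infty$. Hence $\Tr I_{\mathcal C}W=0$ and $\Tr RW\le0$.

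So the form $W$ vanishes at $(e_1,v)$ and $(u,f_1)$ for all $u\perp e_1$ and $v\perp f_1$. Its gradient vanishes at these zeros as well, which leaves
$$W(\alpha e_1+u,\beta f_1+v)=w|\alpha\beta|^2+2\re\big(\alpha\beta\ip{u\otimes v}{\tau_1}+\alpha\bar\beta\ip{u\otimes\bar v}{\tau_2}\big)+W(u,v).$$
Here $w=W(e_1,f_1)$, and $\tau_1,\tau_2$ are the $\mathcal Q$-components of $We_{11}$ and $W^\Gamma e_{11}$. The phases of $\alpha\beta$ and $\alpha\bar\beta$ can be chosen independently. Nonnegativity therefore gives
$$\big(|\ip{u\otimes v}{\tau_1}|+|\ip{u\otimes\bar v}{\tau_2}|\big)^2\le w\,W(u,v).$$
Put $w'=\Tr I_{\mathcal Q}W=1-w$. Averaging over standard complex Gaussian $u$ and $v$ yields $\|\tau_1\|^2+\|\tau_2\|^2\le ww'$. This inequality is strict if $\tau_1$ and $\tau_2$ are both nonzero.

The condition $\Tr RW\le0$ reads
$$w+w'+2\re\ip{t_1}{\tau_1}+2\re\ip{t_2}{\tau_2}\le0.$$
It excludes $w=0$, and with \eqref{eq:tt} it gives
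$$0\ \ge\ w+\sum_{i=1}^2\Big(\frac{\|\tau_i\|^2}{w}-2\|t_i\|\,\|\tau_i\|\Big)\ \ge\ w\big(1-\|t_1\|^2-\|t_2\|^2\big)\ \ge\ 0 .$$
Thus equality holds everywhere. So one $\tau_i$ is zero, $\|\tau_i\|=w\|t_i\|$ for both $i$, and \eqref{eq:tt} is an equality. This proves the claim.

\emph{Step 3. The limit is in normal form.}
Replacing $\sigma$ by $\sigma^\Gamma$ if necessary, assume $\|t_1\|=1$ and $t_2=0$. Change the bases $e_j,f_k$ with $j,k\ge2$ so that $-t_1=\sum_{j=2}^rx_je_{jj}$ with $x_j>0$. Put $x_1=1$ and $\psi=e_{11}-t_1$. This vector spans the kernel of $R$ on $\C e_{11}\oplus\mathcal Q$.

The least eigenvalue $\gamma\ge0$ of $\sigma$ tends to $0$, because $\ip{\psi}{\sigma\psi}\to0$. By the eigenvalue equation, the $\mathcal C$-component of a unit eigenvector for $\gamma$ is $o(\eta)$. So we can scale this eigenvector $\psi'$ to have $\ip{e_{11}}{\psi'}=1$, and then $\psi'\to\psi$.

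For each basis vector $c$ of $\mathcal C$ put $z_c=c-\ip{\psi'}{c}e_{11}$. This is a product vector orthogonal to $\psi'$, and $z_c=c+o(\eta)$. With $L=\|K\|+2$, define
$$\sigma'=\sigma-\gamma I-(\eta^{-1}-L)\sum_cz_cz_c^* .$$
Then $\sigma'\psi'=0$ and $\sigma'\to R+LI_{\mathcal C}$.

The limit is in normal form with $c_{1j}=x_j$, all other $c_{ij}=0$, and $\kappa=1$. Indeed, what remains of it after subtracting the first two sums in \eqref{eq:normal} is a positive semidefinite operator on $\mathcal C$. Since $t_2=0$, this operator does not couple the $e_{1k}$ with the $e_{j1}$, so it lies in $\mathcal S_\psi$.

By Proposition~\ref{prop:local}, $\sigma'$ is eventually separable. Then so is $\sigma$, a contradiction.
\end{proof}

\begin{cor}\label{cor:gap}
Let $n<2m$. There is $\varepsilon>0$ such that every absolutely PPT state $\rho$ of trace one with $\lambda_{\min}(\rho^\Gamma)<\varepsilon$ is separable.
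\end{cor}

\begin{proof}
Otherwise a sequence of entangled absolutely PPT states converges to an absolutely PPT state with singular partial transpose. There are no exceptional states when $n<2m$, so this contradicts Theorem~\ref{thm:sing} or Theorem~\ref{thm:corner}.
\end{proof}

\section{Absolutely PPT states with small purity}

A trace one state satisfies $\Tr\rho^2\le1/(N-1)$ exactly when $X=I-(N-1)\rho$ satisfies $\|X\|_2\le1$. Let $W$ be block positive with trace one. By Proposition~\ref{prop:est}(a),
$$(N-1)\Tr\rho W=1-\Tr XW\ge1-\|W\|_2\ge0 ,$$
and we obtain the implication
\begin{equation}\label{eq:touch}
\Tr\rho W=0\ \Longrightarrow\ X=W,\text{ and }W=\phi\phi^*\text{ or }W=W_\psi
\end{equation}
with a unit vector $\phi$ or $\psi$. So the Gurvits--Barnum ball touches the boundary of the separable cone only at points that we have already studied.

\begin{thm}\label{thm:ball}
For all $2\le m\le n$ there is $\varepsilon>0$ such that a state of trace one with
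$$\Tr\rho^2\le\frac1{mn-1}+\varepsilon$$
is absolutely separable if and only if it is absolutely PPT.
\end{thm}

\begin{proof}
We claim that each $\rho$ in the Gurvits--Barnum ball has a neighbourhood in which all absolutely PPT states are separable. This is clear for interior points of the separable cone. Otherwise \eqref{eq:touch} applies.

If $X=\phi\phi^*$, the claim is Theorem~\ref{thm:corner}. This includes $X=W_\psi$ with $\psi$ a product vector. If $X=W_\psi$ with $\psi$ entangled, then $\rho^\Gamma$ is a multiple of $I-\psi\psi^*$. In that case Remark~\ref{rmk:proj} and Proposition~\ref{prop:local} prove the claim.

The ball is compact, so the union of these neighbourhoods contains a strictly larger concentric ball. The absolutely PPT states in the larger ball are separable. They form a unitarily invariant set, so they are absolutely separable.
\end{proof}

For an entangled unit vector $\psi$, let $\lambda^\psi$ be the decreasingly ordered spectrum of $(I-W_\psi)/(N-1)$. It lies on the Gurvits--Barnum sphere. Since $\Tr(I-W_\psi)W_\psi=0$, it also gives equality in Hildebrand's inequality for $\psi$. The local equality of the two sets propagates from these points by convexity.

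\begin{thm}\label{thm:segment}
Let $\lambda$ be an ordered absolutely separable spectrum of trace one, let $\psi$ be an entangled unit vector, and let $0<\tau\le1$. Every absolutely PPT spectrum close enough to $\mu=(1-\tau)\lambda+\tau\lambda^\psi$ is absolutely separable.
\end{thm}

\begin{proof}
A state with spectrum $\mu$ can be written as $\rho=(1-\tau)\rho'+\tau\rho''$, where $\rho'$ and $\rho''$ have spectra $\lambda$ and $\lambda^\psi$. Both are separable.

Suppose that $\rho$ is not an interior point of the separable cone. Then some block positive $W$ of trace one has $\Tr\rho W=\Tr\rho''W=0$. By \eqref{eq:touch}, $W=I-(N-1)\rho''$. This operator has a negative eigenvalue, so $W=W_{\psi'}$ for some $\psi'$. Hence $\rho^\Gamma$ is singular.

The state $\rho$ is invertible because $\lambda^\psi_N>0$. It is not exceptional because $\lambda^\psi_1>\lambda^\psi_{p+1}$. By Theorem~\ref{thm:sing}, all PPT states near $\rho$ are separable. The states with spectrum $\mu$ form a compact set, and the theorem follows.
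\end{proof}

\begin{cor}\label{cor:open}
Let $\partial$ be the boundary of the set of absolutely PPT spectra of trace one. The absolutely separable points of $\partial$ are the closure of a relatively open subset of $\partial$, and this subset contains every $\lambda^\psi$.
\end{cor}

\begin{proof}
Let $\lambda\in\partial$ be absolutely separable. If $\lambda_N=0$, then $\lambda$ is a limit of points $\lambda^\psi$. If $\lambda_N>0$, then $\lambda$ gives equality in Hildebrand's inequality for some entangled $\psi$. The whole segment from $\lambda$ to $\lambda^\psi$ then lies in $\partial$, and Theorem~\ref{thm:segment} applies to each of its points other than $\lambda$. Conversely, the set of absolutely separable spectra is closed.
\end{proof}

\section{Absolutely PPT states with a degenerate least eigenvalue}

We finish with an explicit part of the common boundary. It requires a companion to Proposition~\ref{prop:est}(b) for the least eigenvalue. The averaging over phases in its proof goes back to Vidal and Tarrach \cite{VT}.

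\begin{prop}\label{prop:least}
Let $W$ be block positive, and let $x_1^2\ge\dots\ge x_m^2$, with $x_i\ge0$, be the eigenvalues of its partial trace $A=(\Tr W_{ij})_{i,j}$. Then $W\succeq-x_1x_2I$.
\end{prop}

\begin{proof}
By continuity we may assume that $A$ is invertible. Put
$$W'=(A^{-1/2}\otimes I)W(A^{-1/2}\otimes I),\qquad y=x_2/x_1\le1.$$
Let $\phi=\sum_{i\le m}s_ie_{ii}$ be a unit vector in Schmidt form, with $s_1$ the largest coefficient. The numbers $w_{ik}=W'(e_i,f_k)$ are nonnegative and $\sum_kw_{ik}=1$.

Put $\theta_1=\sqrt y$ and $\theta_i=1$ for $i\ge2$. Average the nonnegative quantity
$$W'\Big(\sum_{i\le m}\omega_i\theta_is_ie_i,\ \sum_{k\le m}\bar\omega_k\theta_k^{-1}f_k\Big)$$
over independent fourth roots of unity $\omega_i$. This gives
$$-\ip{\phi}{W'\phi}\le\sum_{i\ne k}s_i^2\theta_i^2\theta_k^{-2}w_{ik}\le ys_1^2+y^{-1}(1-s_1^2).$$

Let $e$ be a unit eigenvector of $A$ for $x_1^2$, and put $C=y\,ee^*+y^{-1}(I-ee^*)$. Since $\|(e^*\otimes I)\phi\|\le s_1$, the right hand side is at most $\ip{\phi}{(C\otimes I)\phi}$. Hence $W'\succeq-C\otimes I$. It remains to note that $A^{1/2}CA^{1/2}\preceq x_1x_2I$.
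\end{proof}

\begin{thm}\label{thm:family}
Let $m\ge3$, and let $\rho$ be a state with
$$\lambda_1=a,\qquad\lambda_2=\dots=\lambda_p=b,\qquad\lambda_{N-q+1}=\dots=\lambda_N=c .$$
The remaining eigenvalues are arbitrary in $[c,b]$. Then $\rho$ is absolutely separable if and only if it is absolutely PPT, and this happens if and only if
\begin{equation}\label{eq:conic}
a\le3c\quad\text{and}\quad(3c-a)\big((m-1)c-(m-3)b\big)\ge2(m-2)(b-c)^2 .
\end{equation}
\end{thm}

\begin{proof}
Consider the quadratic form
$$Q(x)=c\sum_ix_i^2-(a-b)x_1x_2-(b-c)\sum_{i<j}x_ix_j$$
on $\mathbb R^m$. Its off-diagonal coefficients are nonpositive. So it is positive semidefinite as soon as it is nonnegative on the positive orthant. By the Perron--Frobenius theorem and symmetry, it is enough to test it on vectors $(u,u,v,\dots,v)$. There it equals
$$(3c-a)u^2-2(m-2)(b-c)uv+\tfrac{m-2}2\big((m-1)c-(m-3)b\big)v^2 .$$
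Thus $Q$ is positive semidefinite if and only if \eqref{eq:conic} holds.

Let $\rho$ be absolutely PPT. Choose $U$ so that $U\rho U^*$ has the eigenvalue $a$ on $e_{12}-e_{21}$, the eigenvalue $b$ on the other vectors $e_{ij}-e_{ji}$, and the eigenvalue $c$ on all $e_{ij}+e_{ji}$, where $i,j\le m$. Then \eqref{eq:hild} says that $Q(x)\ge0$ for $x\ge0$.

Conversely, let $Q$ be positive semidefinite and let $W$ be block positive. Take $x$ as in Proposition~\ref{prop:least}, and apply Proposition~\ref{prop:est}(b) in an eigenbasis of $A$. Every state $\rho'$ with the given spectrum satisfies
$$0\preceq\rho'-cI\preceq(b-c)I+(a-b)\phi\phi^*$$
for some unit vector $\phi$. Therefore
$$\Tr\rho'W\ge c\Tr W-(b-c)\Tr W_--(a-b)\|W_-\|\ge Q(x)\ge0 .$$
So $\rho$ is absolutely separable.
\end{proof}

\begin{rmk}
The boundary in \eqref{eq:conic} is a conic arc. It joins the point $a=3c$, $b=c$ of \cite{VT} to the point $a=b=\frac{m+1}{m-1}c$ of \cite{Kon}, and it lies strictly outside the chord between them. For two qutrits the theorem says that the spectrum $(a,b,b,c,c,c,c,c,c)$ is absolutely separable exactly when $(b-c)^2\le c(3c-a)$. By Corollary~\ref{cor:open}, open pieces of the common boundary accumulate at every point of the arc.
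\end{rmk}

\begin{thebibliography}{99}
\bibitem{AKW} J. Ahiable, N. B. T. Kothakonda, A. Winter, The geometry of absolute separability and other convex matrix properties from spectrum, arXiv:2608.03390.
\bibitem{AJR} S. Arunachalam, N. Johnston, V. Russo, Is absolute separability determined by the partial transpose?, Quantum Inf. Comput. 15 (2015), 694--720.
\bibitem{GB} L. Gurvits, H. Barnum, Largest separable balls around the maximally mixed bipartite quantum state, Phys. Rev. A 66 (2002), 062311.
\bibitem{Hil} R. Hildebrand, Positive partial transpose from spectra, Phys. Rev. A 76 (2007), 052325.
\bibitem{Joh} N. Johnston, Separability from spectrum for qubit-qudit states, Phys. Rev. A 88 (2013), 062330.
\bibitem{Kni} E. Knill, Separability from spectrum, Open Quantum Problems, Problem 15 (2003).
\bibitem{Kon} T. V. Kondra, P. Barrios Hita, J. Neumann, H. Kampermann, D. Bru\ss, Fundamental limitations on entanglement extraction from purity, arXiv:2605.29197.
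\bibitem{KZ} M. Ku\'s, K. \.Zyczkowski, Geometry of entangled states, Phys. Rev. A 63 (2001), 032307.
\bibitem{Mar} M. Marciniak, On extremal positive maps acting between type I factors, Banach Center Publ. 89 (2010), 201--221.
\bibitem{PH} A. Patra, B. C. Hiesmayr, On the separability of Bell-diagonal states with absolutely positive partial transposition, arXiv:2610.12000.
\bibitem{RDJ} N. Regular, A. Dutka, N. Johnston, Absolutely PPT states have Schmidt number at most two, arXiv:2612.42279.
\bibitem{SWZ} S. J. Szarek, E. Werner, K. \.Zyczkowski, Geometry of sets of quantum maps: a generic positive map acting on a high-dimensional system is not completely positive, J. Math. Phys. 49 (2008), 032113.
\bibitem{Tran} A. T. Tran, Purity maxima, absolute separability, and spectral volumes of absolutely PPT states, arXiv:2611.01492.
\bibitem{VT} G. Vidal, R. Tarrach, Robustness of entanglement, Phys. Rev. A 59 (1999), 141--155.
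\end{thebibliography}

\end{document}
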